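\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{Ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\Int}{int}

\title[A cell complex for spatial polygons]{Moduli space of a spatial polygonal linkage: a regular cell complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Polygonal linkage, polygon space, regular CW-complex, plane tree, critical values, quasilinkage}

\begin{document}

\begin{abstract}
We construct an explicit regular cell complex $\K_3(L)$ on the moduli space of polygons in $\R^3$ with arbitrary prescribed edge lengths $L$. Its cells are labeled by plane trees, and its incidences are generated by five moves on the trees. For $n$-gons it has $(2n-2)^{n-3}(n-3)!$ cells of maximal dimension.

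The planar polygons form a subcomplex, which is Panina's complex $\K(L)$ modulo reflection, and her theorem follows by restriction. The lengths need not be generic. The construction also applies to the complex manifolds associated with Alexander self-dual complexes.
\end{abstract}

\maketitle

\section{Preliminaries and notation}

Fix a \textit{linkage} $L=(l_1,\dots,l_n)$, that is, $n$ positive numbers, each smaller than the sum of the others. A set $I\subset[n]=\{1,\dots,n\}$ is \textit{short}, \textit{balanced}, or \textit{long} if $\sum_{i\in I}l_i$ is less than, equal to, or greater than $\sum_{i\notin I}l_i$. A set which is not short is \textit{heavy}. Since $l_n>0$, any two heavy subsets of $[n-1]$ intersect. The linkage is \textit{generic} if it has no balanced sets. We do not assume genericity.

\begin{dfn}
The \textit{moduli space} of $L$ in $\R^d$ is
$$M_d(L)=\Big\{(u_1,\dots,u_n)\in(S^{d-1})^n:\ \sum l_iu_i=0\Big\}\Big/SO(d).$$
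Its points are called \textit{polygons}.
\end{dfn}

Each balanced set $I\subset[n-1]$ gives a \textit{collinear} polygon $P_I$, in which the edges from $I$ point one way and the other edges point the opposite way. There are no other collinear polygons.

We start from the following description of the planar case.

\begin{thm}[Panina \cite{Pan}]\label{ThmPan}
Let $L$ be generic. Label a polygon in $M_2(L)$ by the cyclically ordered partition of $[n]$ that records the order of the $u_i$ on the circle. The classes of equally labeled polygons form a regular CW-complex $\K(L)$. Its $k$-cells correspond to the cyclically ordered partitions into $k+3$ short parts, and passing to a face means coarsening the partition.
\end{thm}

This complex appeared earlier as a tiling in \cite{KM2}. Galashin and Panina \cite{GP} extended it to simple games, and Daundkar and Deshpande \cite{DD} related it by surgeries to the Coxeter complex. All these results concern points on a circle. For $M_3(L)$ the complex structure and, in the generic case, the cohomology ring are known \cite{Kl,KM3,HK,NP}. As a compact semialgebraic set, $M_3(L)$ has some triangulation, but we know of no earlier explicit regular cell structure on it for general $L$.

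In Section 2 we construct such a structure for every $L$. The main result is Theorem \ref{MainThm}. In Section 3 we show that it contains Theorem \ref{ThmPan}, together with the cell decomposition for non-generic $L$ that is sketched in \cite{Pan}. Section 4 extends the main theorem to simple games.

Our labels come from the polynomial whose roots are the edge directions, and the idea of encoding a polynomial by a plane graph is not ours. Preimages of the coordinate axes are studied in \cite{MSS,AC}. Dougherty and McCammond \cite{DM} obtain cell structures on spaces of polynomials of fixed degree from the positions of the critical values. The closest constructions are those of Salvatore \cite{Sal} and Rossi and Salvatore \cite{RS}, which go back to Giddings and Wolpert \cite{GW}. They use the gradient trees of $\prod|z-z_i|^{a_i}$ to obtain regular CW-structures on the Fulton--MacPherson and Deligne--Mumford compactifications. In those spaces a collision of points is remembered by a bubble. In $M_3(L)$ the bubble is forgotten, so the boundary of a cell is partly collapsed. Our contribution is a labeling compatible with this collapse and with the planar locus, and a proof that the closed cells are still balls.

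\medskip

We need two preliminary facts.

\subsection*{Stable configurations}

Identify $S^2$ with $\widehat\C=\C\cup\{\infty\}$. A \textit{configuration} is a point $x\in\widehat\C^n$. It defines a partition of $[n]$, in which $i$ and $j$ are in the same part iff $x_i=x_j$. The configuration is \textit{stable} if all the parts are short, and \textit{semistable} if no part is long.

\begin{thm}[\cite{KM3}, see also \cite{Kl}]\label{ThmKM}
There is a continuous $PSL(2,\C)$-invariant map $\Phi$ from the semistable configurations onto $M_3(L)$ which takes the edge directions of a polygon to that polygon. It induces a bijection between the stable orbits and the non-collinear polygons. If $I\subset[n-1]$ is balanced and $I$ or its complement is a part of $x$, then $\Phi(x)=P_I$.
\end{thm}

\subsection*{Families of convex bodies}

\begin{lemma}\label{LemConvex}
Let $B$ be a closed ball, and let $\Delta\subset\R^k$ be a compact convex set with $0\in\Int\Delta$. Let $\Lambda_y$, $y\in B$, be a continuous family of linear operators on $\R^k$, invertible for $y\in\Int B$. Then
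$$Z=\{(y,\Lambda_y\alpha):\ y\in B,\ \alpha\in\Delta\}$$
is a closed topological ball, and its interior is the image of $\Int B\times\Int\Delta$.
\end{lemma}

Proof. We may assume that $B$ is a Euclidean unit ball of positive dimension. Let $D$ be the unit ball of $\R^k$. Put $K_y=\Lambda_y\Delta$, and define a second family by
$$K'_{\sigma y}=\sigma K_y+(1-\sigma)D\qquad(|y|=1,\ 0\le\sigma\le1).$$
Its total space $Z'=\{(y,v):v\in K'_y\}$ is compact, and $\lambda Z'\subset\Int Z'$ for $0\le\lambda<1$. By radial projection, $Z'$ is a ball. Its interior consists of the pairs with $|y|<1$ and $v\in\Int K'_y$.

Put $K''_y=\operatorname{conv}(K_y\cup K'_y)$. For $|y|<1$ the convex set $C_y=|y|K_y$ lies in $\Int K_y$. For $v\notin C_y$ let $w$ be the point of $C_y$ nearest to $v$. The ray from $w$ through $v$ leaves $K_y$ and $K''_y$ at distances $\ell$ and $\ell''$ from $w$, where $0<\ell\le\ell''$. Send $v$ to $w+(\ell''/\ell)(v-w)$, and fix $C_y$ pointwise. These rays partition the complement of $C_y$, so we get a bijection $K_y\to K''_y$ which preserves interiors. It is continuous in $(y,v)$, because the rays start at interior points.

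The map moves a point by at most the Hausdorff distance between $C_y$ and $K''_y$, which tends to zero as $|y|\to1$. So it extends by the identity over $\partial B$ to a homeomorphism of the total spaces of $K$ and $K''$. The same argument applies to $K'$ and $K''$. \qed

\section{The complex $\K_3(L)$}

{\bf Labeling the polygons.} Let $x$ be a configuration with at least three distinct points. Move $x_n$ to $\infty$ and put
$$f(z)=\prod_{i:\ x_i\ne\infty}(z-x_i).$$
The orbit of $x$ determines $f$ up to a constant factor and an affine change of $z$. Draw the real lines joining $0$ to the nonzero critical values of $f$. The label of $x$ will be the preimage of their union. We first describe the graphs that occur.

By a \textit{plane tree} we mean a finite tree properly embedded in the plane, some of whose edges, the \textit{legs}, run from a vertex to infinity. It is considered up to orientation preserving homeomorphisms. The components of its complement are called \textit{regions}.

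\begin{dfn}
A \textit{diagram of rank} $r\ge1$ is a plane tree with directed edges and with black and white vertices such that:
\begin{enumerate}
\item There are at least two black vertices, and they carry disjoint non-empty subsets of $[n-1]$. The vertex carrying $I$ has $2r|I|$ edges, all outgoing.
\item Every white vertex has degree at least three.
\item Every region is bounded by two directed paths, its \textit{sides}, which lead from one black vertex to infinity.
\end{enumerate}
The sets at the black vertices and the complement of their union form a partition of $[n]$. The diagram is \textit{admissible} if all the parts are short.
\end{dfn}

A diagram has no nontrivial automorphisms, since an automorphism fixes the path between two black vertices.

Each region has exactly one black corner, so the number of regions is divisible by $2r$. Number them counterclockwise at infinity by residues modulo $2r$. These \textit{indices} are defined up to a common shift, which we fix. For any edge, the index on its left exceeds the index on its right by one. Indeed, the regions between these two correspond to the black corners on the head side of the edge, and their number is divisible by $2r$. Give each edge the index of the region on its left.

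Two neighboring edges at a white vertex belong to one side of a region. So incoming and outgoing edges alternate there, and all have the same index, which we call the index of the vertex. An index taken modulo $r$ is a \textit{class}. A class is \textit{idle} if it contains no white vertex. A diagram is \textit{reduced} if it has no idle classes.

\textit{Coordinates} $(t,\alpha)$ on a diagram consist of:
\begin{itemize}
\item \textit{heights} $t_c$ of the vertices, which vanish at the black vertices and strictly increase along the edges;
\item \textit{angles} $\alpha\in\Int\Delta$, where $\Delta=\{(\alpha_j)_{j\in\mathbb Z/r}:\ \alpha_j\ge0,\ \sum\alpha_j=\pi\}$.
\end{itemize}
Proportional heights are regarded as the same coordinates. Put $\theta_j=\alpha_0+\dots+\alpha_{j-1}$ for $0\le j\le2r$, and write $\theta_c=\theta_j$ for a white vertex $c$ of index $j\in\{0,\dots,2r-1\}$.

\begin{lemma}\label{LemBij}
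\begin{enumerate}
\item Let $\Sigma$ be a union of $r$ lines through $0$ that contains all critical values of $f$. Then $f^{-1}(\Sigma)$ is a diagram of rank $r$, with the roots as black vertices and the other critical points as white vertices. The numbers $|f(c)|$ and the angles between consecutive lines are coordinates on it.
\item Every diagram with coordinates arises in this way from exactly one orbit of configurations.
\end{enumerate}
\end{lemma}

Proof. (1) Direct the edges so that $|f|$ increases, and let a root $z$ carry $\{i:x_i=z\}$. The sectors of $\C\setminus\Sigma$ are simply connected and contain no critical values. Hence the closure of each region is mapped homeomorphically onto a closed sector. The graph has no cycles, because all regions are unbounded. It is connected, because all regions have connected boundary. The degrees are given by the local form of $f$.

(2) This is the usual application of the Riemann existence theorem. Send the black vertices to $0$, each white vertex $c$ to $t_ce^{i\theta_c}$, and the edges of index $j$ monotonically into the ray of argument $\theta_j$. Extend the map to each region of index $j$ by an orientation preserving homeomorphism onto the sector $\theta_j<\arg w<\theta_{j+1}$. We get a branched covering of spheres in which $\infty$ has one preimage. In the induced complex structure it is a polynomial, and the vertex carrying $I$ is a root of multiplicity $|I|$.

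Suppose $f_1$ and $f_2$ give the same diagram and coordinates. After multiplying $f_2$ by a constant, we can define $f_2^{-1}\circ f_1$ region by region. It is a homeomorphism of $\C$, holomorphic outside a finite set, and hence affine. \qed

\medskip

The \textit{label} of $x$ is the reduced diagram given by the smallest $\Sigma$. A non-collinear polygon gets the label of its edge directions. If $x$ has $k$ distinct points, then $f$ has $k-2$ critical points other than the roots, counted with multiplicity. So a label with $s$ white vertices has $r\le s\le k-2$, and there are finitely many labels.

\begin{dfn}
For an admissible diagram $\Gamma$, let $C(\Gamma)\subset M_3(L)$ be the set of polygons given by all coordinates on $\Gamma$. The \textit{open cells} are the sets $C(\Gamma)$ with $\Gamma$ reduced, and the collinear polygons.
\end{dfn}

By Theorem \ref{ThmKM} and Lemma \ref{LemBij}, the open cells partition $M_3(L)$.

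\medskip

{\bf Moves.} A subtree \textit{carries} the union of the sets at its black vertices, and is called short, heavy, etc., accordingly. A \textit{basin} is a subtree which contains all edges entering its vertices.

A white vertex $c$ has at least two incoming edges. Going backwards along two of them, we find an \textit{arch over} $c$: a simple path that ascends from a black vertex to $c$ and then descends to another black vertex. A basin contains $c$ iff it contains both ends of the arch. So a basin is determined by the set it carries.

\begin{dfn}
The \textit{moves} on a diagram are:
\begin{enumerate}
\item \textit{Cutting.} Keep only a basin that contains a white vertex, and turn the edges leaving it into legs.
\item \textit{Shrinking.} Collapse a basin that does not contain all the vertices to a black vertex carrying the same set.
\item \textit{Contracting} an edge between two white vertices.
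\item \textit{Zipping} (if $r\ge2$). Choose a class. Remove each region of this class and glue its two sides by a direction preserving homeomorphism.
\item \textit{Erasing} the edges of an idle class. They are all legs at black vertices.
\end{enumerate}
\end{dfn}

Each move produces a diagram. Indeed, a basin meets each side of a region in an initial segment. So the regions left after cutting correspond to the black corners of the basin. In particular, a basin carrying $I$ has $2r|I|$ outgoing edges, as shrinking requires. Zipping and erasing take $2|I|$ corners from the vertex carrying $I$, and so lower the rank by one. After a subdivision of the sides, zipping is a sequence of \textit{folds}, each identifying two neighboring edges with a common tail, so the result is again a plane tree. The surviving regions keep their indices, which are renumbered if the rank drops.

A \textit{degeneration} of a diagram $\Gamma$ is a triple $(U,t,\alpha)$. Here $U$ is a basin, $\alpha\in\Delta$, and $t$ is a function on the vertices of $U$ which vanishes at the black vertices, weakly increases along the edges, and is not identically zero.

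Given a degeneration, cut at $U$, shrink the components of $\{t=0\}$, and contract the edges with equal heights at both ends. Then zip the classes with $\alpha_j=0$, matching points of equal height (the height is extended monotonically to the edges, and tends to $\infty$ along the legs). We obtain a diagram $\Gamma^*$ with coordinates, and hence an orbit of configurations $x(U,t,\alpha)$. Its label is $\Gamma^*$ with the idle classes erased.

\begin{lemma}\label{LemLimit}
Let $(U,t,\alpha)$ be a degeneration of $\Gamma$. Let $(t^\nu,\alpha^\nu)$ be coordinates on $\Gamma$ such that $\alpha^\nu\to\alpha$, $t^\nu\to t$ on $U$, and $t^\nu_c\to\infty$ for each vertex $c\notin U$ adjacent to $U$. Then, along a subsequence, the corresponding orbits have representatives converging to a representative of $x(U,t,\alpha)$.
\end{lemma}

Proof. \textit{Step 1: normalization.} Choose representatives $x^\nu$ with $x^\nu_n=\infty$ such that the roots belonging to $U$ form a set of diameter $1$ containing $0$. Passing to a subsequence, assume $x^\nu\to x$ in $\widehat\C^n$. Normalize the polynomials as
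$$f_\nu(z)=\prod_{x_i\ne\infty}(z-x_i^\nu)\prod_{x_i=\infty}(1-z/x_i^\nu).$$
They converge locally uniformly to the nonconstant polynomial $f=\prod_{x_i\neq\infty}(z-x_i)$. We use three observations.

(a) If $|f_\nu|\le R$ on some path in $\C$ between two vertices, then $|f_\nu|\le R$ on the path between them in the tree. Indeed, $\{|f_\nu|\le R\}$ meets each closed region in a copy of a circular sector, so it retracts onto its intersection with the tree.

(b) A connected set which meets the unit disc and on which $|f_\nu|\le R$ lies, for large $\nu$, in a disc depending only on $R$. Any large disc with $|f|>R$ on its boundary will do.

(c) If continua $E_\nu$ lie in a fixed disc and $\operatorname{diam}f_\nu(E_\nu)\to0$, then $\operatorname{diam}E_\nu\to0$. Otherwise $f$ would be constant on a Hausdorff limit of them which is an infinite set.

At the vertices we have $|f_\nu(c)|=\kappa_\nu t_c^\nu$ for some $\kappa_\nu>0$. Each white vertex of $U$ lies on an arch with ends in the unit disc. By (a), $f_\nu$ is uniformly bounded on $U$, so $\kappa_\nu$ is bounded. By (b) and (c), applied to the subtree $U$ of diameter at least $1$, the numbers $\kappa_\nu$ are bounded away from zero. Pass to a subsequence and multiply the $f_\nu$ by constants with a nonzero limit. We may then assume that $\kappa_\nu=1$ and that the edges of index $j$ go to the ray of argument $\theta_j^\nu$.

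A root outside $U$ tends to $\infty$. Otherwise, by (a), $t^\nu$ would be bounded on the path joining it to $U$. Hence $\deg f$ is the size of the set carried by $U$.

\textit{Step 2: the limit polynomial.} Let $A$ be a region of index $j$ whose black corner is in $U$. Define $g_A^\nu:[0,\infty)\times[0,1]\to\overline A$ by
$$f_\nu\big(g_A^\nu(\rho,\sigma)\big)=\rho\, e^{i(\theta^\nu_j+\sigma\alpha^\nu_j)}.$$
On compact sets these maps are uniformly bounded by (b), and equicontinuous by (c). So we may assume that they converge locally uniformly to continuous maps $g_A$, with
$$f\big(g_A(\rho,\sigma)\big)=\rho\, e^{i(\theta_j+\sigma\alpha_j)}.$$
The fibers of $f$ are finite. Therefore $g_A(\rho,\sigma)$ does not depend on $\sigma$ if $\rho=0$ or $\alpha_j=0$. If $A$ and $A'$ lie on the right and on the left of an edge from $c\in U$ to $c'$, then
$$g_A(\rho,1)=g_{A'}(\rho,0)\qquad\text{for } t_c<\rho<t_{c'}.$$
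Here $t_{c'}=\infty$ if $c'\notin U$ or the edge is a leg.

Let $f^*$ be the polynomial glued from $\Gamma^*$. Its regions correspond to the above regions $A$ with $\alpha_j>0$. On the closure of each of them, $f^*$ provides polar coordinates $(\rho,\sigma)$, and we put $G=g_A(\rho,\sigma)$. Two regions adjacent in $\Gamma^*$ at a generic height $\rho$ are separated in $\Gamma$, at this height, only by a chain of regions of zero angle. By the previous paragraph the definitions of $G$ agree along the edges.

So $G:\C\to\C$ is continuous, and $f\circ G=f^*$. It is holomorphic outside a finite set, and hence entire. It is proper, since $f^*$ is. As $\deg f=\deg f^*$, the map $G$ is affine. It takes the black vertex of $\Gamma^*$ whose set contains $i$ to $x_i$. Thus $x$ represents $x(U,t,\alpha)$. \qed

\medskip

{\bf Closed cells.} Fix an admissible reduced diagram $\Gamma$ of rank $r$ with $s$ white vertices. Its black vertices are short, the whole tree is long, and any two heavy subtrees intersect. We compactify the space of heights by measuring them from the level at which a heavy basin appears.

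Consider the real functions $h$ on the white vertices that weakly increase along the edges, and put $h=-\infty$ at the black vertices. Define
$$a(h)=\min_{T\text{ heavy}}\max_Th,\qquad b(h)=\min_{T\text{ long}}\max_Th,$$
where $T$ ranges over subtrees. These numbers are finite, and $a\le b$. Call $h$ \textit{normalized} if $a(h)+b(h)=0$. For generic $L$ this just means $a=b=0$.

Let $h$ be normalized. For each $\eta\ge0$ the forest $\{h\le\eta\}$ has a unique heavy component $U_\eta$, which is a basin. For a vertex $c$ put
$$m_c=\min\{\eta\ge0:c\in U_\eta\}=\max\Big(0,\ \min_{T\ni c\text{ heavy}}\max_Th\Big),$$
and for white $c$ put $d_c=2m_c-h_c$. These functions of $h$ are continuous and positively homogeneous, and $h_c\le m_c\le d_c$. By the definition of a component,
\begin{equation}\label{EqNbr}
\text{if $c\notin U_\eta$ is adjacent to $U_\eta$, then $c$ is white and }h_c=m_c=d_c>\eta.
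\end{equation}

Put $\|h\|=\max_cd_c$. It vanishes only for $h=0$. Let $B$ be the set of normalized $h$ with $\|h\|\le1$. The functions $h$ modulo constants form a closed convex cone of dimension $s-1$, and each has one normalized representative. By radial rescaling, $B$ is a closed $(s-1)$-ball. Its interior consists of the strictly increasing $h$ with $\|h\|<1$.

For $h\in B$ let $U(h)$ be the heavy basin $\{c:m_c<1\}$. For white $c\in U(h)$ put
\begin{equation}\label{EqT}
t_c(h)=\frac{1-d_c}{(1-m_c)^2},
\end{equation}
and put $t_c(h)=0$ for black $c\in U(h)$. We write $\varphi(u)=-\log(1-u)$.

\begin{lemma}\label{LemStretch}
The map $h\mapsto\tilde h=\log t(h)$ is a bijection from $\Int B$ onto the set of all strictly increasing normalized functions. Moreover, $m_c(\tilde h)=\varphi(m_c(h))$ and $b(\tilde h)=-a(\tilde h)=\varphi(b(h))$.
\end{lemma}

Proof. We have $\tilde h_c=2\varphi(m_c)-\varphi(d_c)\le\varphi(m_c)$. Take an edge from $c$ to $c'$, both white. Then $m_c\le m_{c'}$. If $m_c=m_{c'}$, then $d_c>d_{c'}$. If $m_c<m_{c'}$, then $\tilde h_{c'}=\varphi(m_{c'})$ by \eqref{EqNbr}. In both cases $\tilde h_c<\tilde h_{c'}$.

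On $U_\eta$ we have $\tilde h\le\varphi(\eta)$, and at the adjacent vertices $\tilde h>\varphi(\eta)$ by \eqref{EqNbr}. So $U_\eta$ is the heavy component of $\{\tilde h\le\varphi(\eta)\}$. In particular, a heavy subtree on which $h\le0$ or $\tilde h\le0$ lies in $U_0$, where $\tilde h=-\varphi(-h)$. These two facts give $a(\tilde h)=-\varphi(-a(h))$, $b(\tilde h)=\varphi(b(h))$, and $m_c(\tilde h)=\varphi(m_c)$. Hence $\tilde h$ is normalized and $d_c(\tilde h)=\varphi(d_c)$.

We used only that $\varphi$ is increasing and fixes $0$. The same construction with $\varphi^{-1}$ gives the inverse map. \qed

\medskip

Thus the coordinates $(t(h),\alpha)$ define a bijection $\chi:\Int B\times\Int\Delta\to C(\Gamma)$.

\begin{lemma}\label{LemExt}
The map $\chi$ extends to a continuous map of $B\times\Delta$ onto $\overline{C(\Gamma)}$, as follows.
\begin{enumerate}
\item If $b(h)<1$, then $x=x(U(h),t(h),\alpha)$ is stable, and $\chi(h,\alpha)=\Phi(x)$.
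\item If $b(h)=1$, then $U(h)$ carries a balanced set $I$, which determines $h$, and $\chi(h,\alpha)=P_I$.
\end{enumerate}
\end{lemma}

Proof. Let interior points $(h^\nu,\alpha^\nu)$ tend to $(h,\alpha)$. Write $U=U(h)$, $t=t(h)$, and $t^\nu=t(h^\nu)$. Then $t^\nu\to t$ on $U$. If $c\notin U$ is adjacent to $c'\in U$, then $m_c^\nu>m_{c'}^\nu$ for large $\nu$. By \eqref{EqNbr}, $t_c^\nu=1/(1-m_c^\nu)\to\infty$.

(1) Put $\tau=\log t$ on $U$ and $\tau=+\infty$ elsewhere. A heavy subtree $T$ meets $U$, so it either lies in $U$ or contains a vertex outside $U$ adjacent to it. In both cases $\max_T\log t^\nu\to\max_T\tau$. Define $a,b,m_c$ for $\tau$ by the same minimax formulas. Lemma \ref{LemStretch} gives in the limit
\begin{equation}\label{EqTau}
b(\tau)=-a(\tau)=\varphi(b(h))<\infty,\qquad m_c(\tau)=\varphi(m_c(h))\quad(c\in U).
\end{equation}
So $U$ is long, and all components of $\{t=0\}$ are short. Hence $(U,t,\alpha)$ is a degeneration and $x$ is stable. By Lemma \ref{LemLimit}, a subsequence of $\chi(h^\nu,\alpha^\nu)$ tends to $\Phi(x)$.

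(2) Here $U$ is balanced and $a(h)=-1$. The heavy component of $\{h\le-1\}$ lies in $U$, so it carries the same set $I$ and equals $U$. Since $\|h\|\le1$, we get $h=-1$ at the white vertices of $U$, and $h=1$ at the other white vertices. So $t^\nu\to0$ on $U$. Rescale $t^\nu$ to make its maximum on $U$ equal to $1$, and pass to a subsequence converging on $U$. Lemma \ref{LemLimit} applies, and the limit configuration has the part $[n]\setminus I$. By Theorem \ref{ThmKM}, a subsequence of $\chi(h^\nu,\alpha^\nu)$ tends to $P_I$.

In both cases the limit does not depend on the sequence. So at each point of $B\times\Delta$ the stated value is the limit of $\chi$ from the interior. As $M_3(L)$ is metrizable, the extension is continuous. By compactness its image is $\overline{C(\Gamma)}$. \qed

\begin{lemma}\label{LemBall}
The set $\overline{C(\Gamma)}$ is a closed ball of dimension $s+r-2$ with interior $C(\Gamma)$.
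\end{lemma}

Proof. Call a white vertex \textit{live} for $h$ if $d_c<1$, that is, if $c\in U(h)$ and $t_c(h)>0$. We claim that $\chi(h,\alpha)=\chi(h',\alpha')$ iff $h=h'$ and
\begin{equation}\label{EqFiber}
\theta_c(\alpha)-\theta_{c'}(\alpha)=\theta_c(\alpha')-\theta_{c'}(\alpha')\qquad\text{for all live }c,c'.
\end{equation}
For collinear polygons this is Lemma \ref{LemExt}(2), since there are no live vertices in that case.

Let $b(h)<1$. We recover the data from $\Gamma$ and the orbit $x=x(U(h),t(h),\alpha)$. The part of $x$ containing $n$ determines the set carried by $U(h)$, and hence $U(h)$. Take a white vertex $c\in U(h)$, an arch over it, and elements $i,j$ carried by its two ends. If $t_c=0$, the arch is shrunk and $x_i=x_j$.

If $t_c>0$, the arch remains an arch throughout the construction of $\Gamma^*$. Indeed, shrinking and contracting only shorten its two slopes. A fold makes a simple path in a tree backtrack only if the path contains two consecutive edges with a common tail, and an arch has no such edges. So $x_i\ne x_j$, and $c$ goes to the highest vertex of the path from $x_i$ to $x_j$ in the label of $x$.

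Thus $x$ determines the live vertices and, up to a common complex factor, the critical values $t_ce^{i\theta_c}$ attached to them. The equation $a(\tau)+b(\tau)=0$ from \eqref{EqTau} fixes the scale of $t$. Then \eqref{EqTau} gives $m_c$, and \eqref{EqT} gives $d_c$, for white $c\in U(h)$. At the other white vertices $m_c=d_c=1$. So $x$ determines $h$. It also determines $\theta_c-\theta_{c'}$ modulo $2\pi$ for live $c,c'$. As $\alpha$ ranges over $\Delta$, this difference stays in an interval of length $\pi$, so it is determined exactly.

Conversely, assume \eqref{EqFiber}. Along the segment from $(h,\alpha)$ to $(h,\alpha')$ the nonzero critical values stay the same up to a common rotation. By Lemma \ref{LemBij}, only finitely many orbits have these critical values. Being continuous, $\chi$ is constant on the segment. The claim is proved.

Translate $\Delta$ into the space $\{\sum\beta_j=0\}$ so that its center is $0$. Let $\Lambda_h$ be the symmetric operator on this space given by the quadratic form
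$$\sum_{c,c'\text{ white}}(1-d_c)(1-d_{c'})\big(\theta_c(\beta)-\theta_{c'}(\beta)\big)^2.$$
Condition \eqref{EqFiber} says exactly that $\Lambda_h(\alpha-\alpha')=0$. So $\chi$ and the map $(h,\alpha)\mapsto(h,\Lambda_h\alpha)$ have the same fibers, and by compactness their images are homeomorphic.

For $h\in\Int B$ all white vertices are live. Since $\theta_j(\beta)$ is $r$-periodic in $j$ and no class is idle, $\Lambda_h\beta=0$ then implies that all $\theta_j(\beta)$ are equal, that is, $\beta=0$. It remains to apply Lemma \ref{LemConvex}. \qed

\begin{thm}\label{MainThm}
For every linkage $L$, generic or not, the open cells form a regular CW-complex $\K_3(L)$ on $M_3(L)$, with the following combinatorics.
\begin{enumerate}
\item There is one cell for each admissible reduced diagram. If the diagram has rank $r$ and $s$ white vertices, the cell has dimension $s+r-2$. The only other cells are the vertices $P_I$, one for each balanced set $I\subset[n-1]$.
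\item The cell $C(\Gamma')$ lies in the closure of $C(\Gamma)$ iff $\Gamma'$ is obtained from $\Gamma$ by a sequence of moves.
\item The vertex $P_I$ lies in the closure of $C(\Gamma)$ iff some basin of $\Gamma$ carries $I$.
\end{enumerate}
\end{thm}

Proof. By Lemma \ref{LemExt}, a point of $\overline{C(\Gamma)}$ either has a label obtained from $\Gamma$ by moves, or is $P_I$ with $I$ carried by a basin.

Conversely, moves only coarsen the partition, so a sequence of moves ending at an admissible diagram passes through admissible diagrams. It suffices to show $C(\Gamma')\subset\overline{C(\Gamma)}$ for a single move between admissible, not necessarily reduced, diagrams. Erasing does not change the set $C(\Gamma)$. For the other four moves, any coordinates on $\Gamma'$ pull back to a degeneration $(U,t,\alpha)$ of $\Gamma$ with $\Gamma^*=\Gamma'$. Here $U$ is the basin kept by the cut, or else the whole tree, and a zipped class gets the angle $0$. Choose any heights $t^0$ on $\Gamma$ and interior points $\alpha^\nu\to\alpha$. Put
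$$t^\nu=t+t^0/\nu\ \text{ on }U,\qquad t^\nu=\nu t^0\ \text{ outside }U.$$
For large $\nu$ these are coordinates on $\Gamma$. By Lemma \ref{LemLimit}, $\Phi(x(U,t,\alpha))\in\overline{C(\Gamma)}$. The same argument for the cut at a balanced basin gives (3).

So the boundary of a cell is a union of cells. They have smaller dimension, because a move that changes a diagram decreases $s+r$. There are finitely many cells, and by Lemma \ref{LemBall} each is the interior of a closed ball embedded in $M_3(L)$. Hence they form a regular CW-complex. \qed

\medskip

In particular, the order complex of this poset is an explicit triangulation of $M_3(L)$. The diagrams and the moves do not involve $L$. As in the plane, the lengths only select the partitions that are allowed.

\begin{prop}
\begin{enumerate}
\item The facets of $\K_3(L)$, that is, the cells of dimension $2n-6$, correspond to the trees with vertex set $[n-1]$ whose edges are marked by residues modulo $2(n-2)$, pairwise distinct modulo $n-2$, up to a common shift. Their number is $(2n-2)^{n-3}(n-3)!$.
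\item The non-collinear vertices correspond to the partitions of $[n]$ into short parts, with a cyclic order on the parts not containing $n$.
\item For every $J\subset[n]$, the polygons in which all $u_j$ with $j\in J$ coincide form a subcomplex.
\end{enumerate}
\end{prop}

Proof. (1) A facet has $r=s=n-2$. So all parts are singletons, and the white vertices have degree four and distinct classes. No two of them are adjacent, so each joins two black vertices. This gives a tree on $[n-1]$ whose edges are marked by indices.

Conversely, a black vertex has exactly one edge of each index, in their cyclic order. So a marked tree is completed by legs to a unique diagram. There are $(n-1)^{n-3}$ trees by Cayley's formula, and $2^rr!/(2r)=2^{n-3}(n-3)!$ markings of each.

(2) A vertex has $r=s=1$, and all black vertices are adjacent to the white one.

(3) This set is closed and is a union of cells. \qed

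\begin{Ex}
For $L=(1,1,1,1/2)$ the complex is the boundary of a triangular bipyramid. Its poles are the two configurations in which $x_1,x_2,x_3$ form an equilateral triangle, and its equator consists of the planar quadrilaterals. For $L=(1,1,1,1)$ the complex is the same, but the three equatorial vertices are collinear polygons.
\end{Ex}

\begin{Ex}
Let $L=(1,\dots,1,n-2)$. A configuration with $x_n=\infty$ is stable iff the other points are finite and not all equal. So $\K_3(L)$ is a regular cell structure on $\C P^{n-3}$. It is invariant under $S_{n-1}$, and all flats of the braid arrangement are subcomplexes.
\end{Ex}

\begin{Ex}
Let $L=(1,1,1,1,1)$. Listing the diagrams gives the following numbers of cells, by dimension. The partition into singletons contributes $(6,72,204,264,128)$. A partition with one pair contributes $(2,9,6)$ if the pair contains $5$, and $(2,11,8)$ otherwise. Each of the $15$ partitions with two pairs contributes a vertex. The total is $(41,174,276,264,128)$. The Euler characteristic is $7$, in agreement with the fact that $M_3(L)$ is $\C P^2$ blown up at four points.

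A facet has on average $2\cdot264/128<5$ three-dimensional faces. So, in contrast with the planar case, not all cells are combinatorially equivalent to convex polytopes.
\end{Ex}

\section{The planar subcomplex}

Let $\lambda=(I_1,\dots,I_k)$ be a cyclically ordered partition of $[n]$ into short parts, with $n\in I_k$. Put black vertices carrying $I_1,\dots,I_{k-1}$ on a line in this order, with a white vertex between each two consecutive ones. Add legs symmetrically with respect to the line, so that the white vertices get degree $4$ and the vertex carrying $I_j$ gets degree $2|I_j|$. We obtain a diagram $\Gamma_\lambda$ of rank one, which we call \textit{straight}. It determines $\lambda$ up to reversal.

Let $C_\lambda\subset M_2(L)$ be the set of polygons with the label $\lambda$ in the sense of Theorem \ref{ThmPan}. The natural map $M_2(L)\to M_3(L)$ identifies each polygon with its mirror image and makes no other identifications.

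\begin{thm}
Let $L$ be any linkage.
\begin{enumerate}
\item The planar polygons form a subcomplex of $\K_3(L)$. It consists of the cells with straight labels and the vertices $P_I$.
\item The natural map takes $\overline{C_\lambda}$ homeomorphically onto $\overline{C(\Gamma_\lambda)}$.
\item The sets $C_\lambda$ and the points $P_I$ form a regular CW-complex on $M_2(L)$, with $\dim C_\lambda=k-3$. The faces of $C_\lambda$ are the cells $C_\mu$, where $\mu$ is obtained by merging cyclically consecutive parts of $\lambda$ into short parts, and the points $P_I$, where $I$ is a balanced union of consecutive parts.
\end{enumerate}
\end{thm}

Proof. (1) A polygon is planar iff its edge directions lie on a circle, since the plane of such a circle contains $0=\sum l_iu_i/\sum l_i$. Equivalently, the roots of $f$ lie on a line, which we may take to be $\R$. In this case Rolle's theorem gives a critical point between any two consecutive roots. By counting, these are simple, and there are no other white vertices. The critical values are real, and $f^{-1}(\R)$ is symmetric under conjugation. So the label is the straight diagram given by the order of the roots.

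Conversely, a straight diagram has a reflection symmetry fixing all vertices. By Lemma \ref{LemBij}, a configuration with this label is equivalent to its complex conjugate. So an orientation reversing similarity fixes all the roots, and they lie on a line. Finally, the planar locus is closed.

(2) By the proof of (1), $C_\lambda$ maps bijectively onto $C(\Gamma_\lambda)$. By compactness, closure maps onto closure. Suppose a polygon and its mirror image both lie in $\overline{C_\lambda}$. Then its directions follow the order $\lambda$ weakly in both senses of rotation, so there are only two distinct directions. The polygon is then collinear and equals its mirror image. Hence the map is injective on $\overline{C_\lambda}$.

(3) The diagram $\Gamma_\lambda$ has $s=k-2$ and $r=1$. Its basins are the segments of the line with black ends. The only possible moves are cutting and shrinking, and they merge consecutive parts. A polygon in $\overline{C_\lambda}$ inherits the cyclic order of $\lambda$, so the claim follows from (2) and Theorem \ref{MainThm}. \qed

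\medskip

For generic $L$, part (3) is Theorem \ref{ThmPan}.

\section{Concluding remarks}

\subsection*{Quasilinkages}

A \textit{quasilinkage} \cite{GP}, or Alexander self-dual complex, is a simplicial complex $\mathcal F$ with vertex set $[n]$ that contains exactly one set from each complementary pair. Call its members short and all other sets long. Most quasilinkages with large $n$ do not come from lengths. Nevertheless, the quotient $M_3(\mathcal F)$ of the space of stable configurations by $PSL(2,\C)$ is always a compact complex manifold \cite[Section 2]{NP}.

\begin{thm}
For every quasilinkage $\mathcal F$, the sets $C(\Gamma)$, with $\Gamma$ admissible and reduced, form a regular CW-complex on $M_3(\mathcal F)$. The dimensions and incidences are those of Theorem \ref{MainThm}.
\end{thm}

Proof. Replace $\Phi$ by the quotient map. There are no balanced sets, so $a=b=0$ on $B$, and case (2) of Lemma \ref{LemExt} does not occur. The rest of the proof uses only that the target is metrizable, that subsets of short sets are short, that the complement of a short set is long, and that two long sets intersect. \qed

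\subsection*{Limits of the construction}

The complex $\K_3(L)$ singles out the $n$-th edge, although its planar subcomplex does not depend on this choice. The construction also relies on the complex structure of $S^2$, and we make no claim about $M_d(L)$ for $d\ge4$.

\begin{thebibliography}{99}

\bibitem{AC} N. A'Campo, Signatures of monic polynomials. Handbook of Teichm\"uller Theory, Vol. VII, EMS, 2020.

\bibitem{DD} N. Daundkar and P. Deshpande, Building planar polygon spaces from the projective braid arrangement. arXiv:2204.10278.

\bibitem{DM} M. Dougherty and J. McCammond, Geometric combinatorics of polynomials II: polynomials and cell structures. arXiv:2410.03047.

\bibitem{GP} P. Galashin and G. Panina, Manifolds associated to simple games. J. Knot Theory Ramifications, 25, No. 12 (2016). arXiv:1311.6966.

\bibitem{GW} S. Giddings and S. Wolpert, A triangulation of moduli space from light-cone string theory. Comm. Math. Phys., 109 (1987), 177--190.

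\bibitem{HK} J.-C. Hausmann and A. Knutson, The cohomology ring of polygon spaces. Ann. Inst. Fourier, 48 (1998), 281--321.

\bibitem{KM2} M. Kapovich and J. Millson, On the moduli space of polygons in the Euclidean plane. J. Diff. Geom., 42 (1995), 430--464.

\bibitem{KM3} M. Kapovich and J. Millson, The symplectic geometry of polygons in Euclidean space. J. Diff. Geom., 44 (1996), 479--513.

\bibitem{Kl} A. Klyachko, Spatial polygons and stable configurations of points in the projective line. Algebraic geometry and its applications (Yaroslavl', 1992), Vieweg, 1994, 67--84.

\bibitem{MSS} J. Martin, D. Savitt, and T. Singer, Harmonic algebraic curves and noncrossing partitions. Discrete Comput. Geom., 37 (2007), 267--286.

\bibitem{NP} I. Nekrasov and G. Panina, Compactifications of $\mathcal M_{0,n}$ associated with Alexander self-dual complexes: Chow ring, $\psi$-classes, and intersection numbers. arXiv:1808.08600.

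\bibitem{Pan} G. Panina, Moduli space of a planar polygonal linkage: a combinatorial description. Arnold Math. J., 3 (2017), 351--364. arXiv:1209.3241.

\bibitem{RS} T. Rossi and P. Salvatore, Chain level Koszul duality between the Gravity and Hypercommutative operads. arXiv:2412.03474.

\bibitem{Sal} P. Salvatore, A cell decomposition of the Fulton MacPherson operad. arXiv:1906.07694.

\end{thebibliography}

\end{document}
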